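\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{On the eigenvalues of the Neumann biharmonic operator on a thin neighbourhood of a Lipschitz boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Let $\Omega$ be a bounded Lipschitz domain in $\R^n$, $n\ge2$, and let $\omega_h$ be its inner boundary layer of width $h$. We show that, for every admissible Poisson ratio, the Neumann eigenvalues of the biharmonic operator on $\omega_h$ converge as $h\to0^+$ to the eigenvalues of an explicit problem on $\p\Omega$. If $\p\Omega$ is of class $C^{1,\alpha}$, the error is $O(h^{\min\{2\alpha,1\}})$, and this exponent is optimal.

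\section{Introduction and statement of the main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain whose boundary $\Gamma$ is locally a Lipschitz graph, and set
\[
\omega_h:=\{x\in\Omega:\dist(x,\Gamma)<h\}.
\]
Fix a Poisson ratio $\sigma\in(-\frac1{n-1},1)$. For a symmetric matrix $S$ let
\[
\cA S:=(1-\sigma)S+\sigma(\tr S)I,\qquad W(S):=\cA S:S .
\]
The range of $\sigma$ is exactly the one in which $W$ is positive definite. We study the Neumann, or free plate, problem for $\Delta^2$, in its weak form
\begin{equation}\label{weak}
\int_{\omega_h}\cA D^2U:D^2V\,dx=\mu(h)\int_{\omega_h}UV\,dx,\qquad\forall V\in H^2(\omega_h),
\end{equation}
with unknowns $U\in H^2(\omega_h)$ and $\mu(h)\in\R$. For small $h$ the set $\omega_h$ is Lipschitz, and the spectrum is a sequence $0=\mu_1(h)\le\mu_2(h)\le\cdots\nearrow+\infty$. Our concern is its behaviour as $h\to0^+$.

For the Neumann Laplacian and smooth $\Gamma$, the limit is the spectrum of the Laplace--Beltrami operator \cite{Sch}; for thin neighbourhoods of graphs see \cite{KZ}. For the biharmonic operator on a straight thin channel, Arrieta, Ferraresso and Lamberti \cite{AFL} found a beam equation with the factor $1-\sigma^2$. The closest earlier work is that of Ferraresso and Provenzano \cite{FP}. They proved that, when $n=2$, $\sigma=0$ and $\Gamma$ is smooth, $\mu_j(h)$ converges to the $j$-th eigenvalue of a system of two ordinary differential equations involving the curvature. They gave no rate, and left open the cases $n\ge3$, $\sigma\ne0$, and that of polygons. Steklov analogues were obtained recently in \cite{DK}, again for smooth planar curves and $\sigma=0$, and in \cite{DL}, for domains collapsing to a segment.

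In this article we settle the three open cases together and determine the rate of convergence. The starting point is that the limiting problem can be written without curvature, provided the whole gradient is taken as an unknown. Let $\nu$ be the \emph{inner} unit normal to $\Gamma$, let $P:=I-\nu\otimes\nu$, and let $\nabla_\Gamma$ be the tangential gradient. For a vector field $p$, the matrix $\nabla_\Gamma p$ sends a tangent vector $\tau$ to $\p_\tau p$ and $\nu$ to $0$, and $\Div_\Gamma p$ is its trace. On the space
\[
\cV:=\{\bu=(u,p)\in H^1(\Gamma)\times H^1(\Gamma;\R^n):\ \nabla_\Gamma u=Pp\}
\]
we define the symmetric bilinear form $Q_0$ by
\begin{equation}\label{Q0}
Q_0(\bu,\bu):=(1-\sigma)\int_\Gamma|P\nabla_\Gamma p|^2+2|(\nabla_\Gamma p)^T\nu|^2+\sigma(\Div_\Gamma p)^2 .
\end{equation}
The limiting problem is to find $\bu\in\cV$ and $\eta\in\R$ such that
\begin{equation}\label{limit}
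Q_0(\bu,\bv)=\eta\int_\Gamma uv,\qquad\forall\,\bv=(v,r)\in\cV .
\end{equation}
Its eigenvalues form a sequence $0=\eta_1\le\eta_2\le\cdots\nearrow+\infty$, see Subsection \ref{eig}.

\begin{theorem}\label{main}
Let $n\ge2$, $-\frac1{n-1}<\sigma<1$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Then
\[
\lim_{h\to0^+}\mu_j(h)=\eta_j\qquad\text{for all }j\ge1 .
\]
Moreover, let $V_{h,j}$ be corresponding eigenfunctions, orthonormal in $L^2(\omega_h;h^{-1}dx)$. Every sequence $h\to0^+$ has a subsequence along which, for each $j$, the trace of $(V_{h,j},\nabla V_{h,j})$ converges in $L^2(\Gamma)$ to an eigenfunction of \eqref{limit} associated with $\eta_j$.
\end{theorem}

\begin{theorem}\label{rate}
If $\Gamma$ is of class $C^{1,\alpha}$, $0<\alpha<1$, then for every $j$
\[
\mu_j(h)=\begin{cases}\eta_j+O(h^{2\alpha}),&\text{if }\alpha\le\frac12,\\
\eta_j+\lambda_jh+O(h^{2\alpha}),&\text{if }\alpha>\frac12,\end{cases}
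\]
where the numbers $\lambda_j$ are the eigenvalues of the quadratic form \eqref{lambda} on the limiting eigenspace. If $\Omega\subset\R^2$ is a polygon, then $\mu_j(h)=\eta_j+O(h)$.
\end{theorem}

\begin{theorem}\label{sharp}
For every admissible $\sigma$ the following statements hold.
\begin{enumerate}
\item[(i)] If $\Omega$ is the unit ball of $\R^n$, then $\lambda_j=2\eta_j$ for all $j$.
\item[(ii)] For every $\alpha\in(0,\frac12)$ there is a planar $C^{1,\alpha}$ domain such that $\limsup_{h\to0^+}h^{-2\alpha}(\mu_4(h)-\eta_4)>0$.
\item[(iii)] For every positive function $\varpi$ with $\varpi(0^+)=0$ there is a planar $C^1$ domain such that $\limsup_{h\to0^+}(\mu_4(h)-\eta_4)/\varpi(h)=+\infty$.
\item[(iv)] There is a planar domain, of class $C^{0,\beta}$ for all $\beta<1$, for which all the min-max values $\mu_j(h)$ of \eqref{weak} tend to $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
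Thus the exponent $\min\{2\alpha,1\}$ cannot be improved for any $\alpha$, no rate is available in the class $C^1$, and the Lipschitz condition in Theorem \ref{main} cannot be weakened to a H\"older condition. The examples in (ii)--(iv) are planar; we do not construct their analogues for $n\ge3$.
\end{remark}

\begin{remark}
The elements of $\cV$ are Whitney arrays, familiar from higher order boundary value problems in Lipschitz domains \cite{Ver}. Hessian energies on lower dimensional structures, with the normal part of the gradient as an additional (Cosserat) unknown, were studied by Bouchitt\'e and Fragal\`a \cite{BF} through relaxation with respect to a measure. The form \eqref{Q0} is of that type.
\end{remark}

Theorem \ref{main} is proved by the min-max principle, with trial functions glued from local polynomials as in Whitney's construction. For Theorem \ref{rate} we show that the limiting eigenfunctions extend to $C^{2,\alpha}$ functions on $\R^n$. These solve \eqref{weak} up to a residual of order $h^\alpha$, but a cancellation makes their Rayleigh quotient accurate to order $h^{\min\{2\alpha,1\}}$. We then conclude in the manner of Kato \cite{Kato}. The lower bounds in Theorem \ref{sharp} use complementary energy, as in \cite{PS}.

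Section \ref{prel} contains the preliminaries, Section \ref{proofs} the proofs of the three theorems, and Section \ref{final} the explicit form of \eqref{limit} for smooth boundaries, polygons and balls.

\section{Preliminaries and notation}\label{prel}

\subsection{Function spaces}
For $U,V\in H^2(\omega_h)$ we set
\[
Q_h(U,V):=\frac1h\int_{\omega_h}\cA D^2U:D^2V,\qquad (U,V)_h:=\frac1h\int_{\omega_h}UV,
\]
and $\|V\|_h^2:=h^{-1}\|V\|^2_{H^2(\omega_h)}$, where the $H^2$ norm includes the first derivatives. We write $a\odot b:=\frac12(a\otimes b+b\otimes a)$. The constants implicit in $\lesssim$ and $O(\cdot)$ never depend on the small parameters $h,\eps,\delta$. We denote by $\rho_\eps$ a smooth mollifier, supported at scale $\eps$, with vanishing moments of orders one and two.

\subsection{Local coordinate systems near a Lipschitz boundary}
A \emph{chart} is a cylinder $\cC=B\times(-R,R)$, in Cartesian coordinates $x=(y,x_n)$, near whose closure $\Omega$ coincides with $\{x_n>\varphi(y)\}$. Here $B\subset\R^{n-1}$ is a ball, $\varphi$ is Lipschitz on $\R^{n-1}$, and $|\varphi|<R/2$ on $B$. If $\Gamma$ is of class $C^{1,\alpha}$ we take $\nabla\varphi\in C^{0,\alpha}(\R^{n-1})$. We fix finitely many charts $\cC_l$ covering $\Gamma$, with a common Lipschitz constant $L$, and functions $0\le\chi_l\in C_c^\infty(\cC_l)$ whose sum is $1$ near $\Gamma$.

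In a chart, functions on $\Gamma$ are viewed as functions of $y$. The surface element is $g\,dy$ with $g:=\sqrt{1+|\nabla\varphi|^2}$, and the vectors $T_i:=e_i+\p_i\varphi\,e_n$ span the tangent space. For small $h$,
\[
\omega_h\cap\cC=\{y\in B,\ \varphi<x_n<\varphi_h\},\qquad \varphi_h(y):=\max_{|z|\le h}\Big(\varphi(y+z)+\sqrt{h^2-|z|^2}\Big).
\]
The function $\varphi_h$ is $L$-Lipschitz, and $g_h:=(\varphi_h-\varphi)/h$ satisfies $1\le g_h\le1+L$.

\begin{lemma}\label{geom}
Along any sequence $h\to0^+$ we have $g_h\to g$ and $\nabla\varphi_h\to\nabla\varphi$ almost everywhere. If $\Gamma$ is of class $C^{1,\alpha}$, then $|g_h-g|+|\nabla\varphi_h-\nabla\varphi|\lesssim h^\alpha$.
\end{lemma}
\begin{proof}
Let $\varphi$ and all the $\varphi_h$ be differentiable at $y$, and put $m=\nabla\varphi(y)$. The function $\zeta\mapsto(\varphi(y+h\zeta)-\varphi(y))/h+\sqrt{1-|\zeta|^2}$ converges uniformly on $\{|\zeta|\le1\}$ to $m\cdot\zeta+\sqrt{1-|\zeta|^2}$. The limit has maximum $g$, attained only at $m/g$. Hence $g_h\to g$, and any maximiser $z$ in the definition of $\varphi_h(y)$ satisfies $z/h\to m/g$. Since $\varphi$ is Lipschitz, $|z|<h$. Now
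\[
\varphi_h(y+z')\ge\varphi(y+z)+\sqrt{h^2-|z-z'|^2}
\]
for small $z'$, with equality at $z'=0$. Therefore $\nabla\varphi_h(y)=z/\sqrt{h^2-|z|^2}\to m$. In the $C^{1,\alpha}$ case the uniform convergence has rate $h^\alpha$, and maximality gives $z/\sqrt{h^2-|z|^2}=\nabla\varphi(y+z)$.
\end{proof}

The map $\Phi_h(y,t):=(y,\varphi(y)+thg_h(y))$ is bi-Lipschitz from $\Sigma:=B\times(0,1)$ onto $\omega_h\cap\cC$, with Jacobian $hg_h$. Writing $\tilde f:=f\circ\Phi_h$, we have
\begin{equation}\label{chain}
\p_t\tilde f=hg_h\,\widetilde{\p_nf},\qquad \p_i\tilde f=\widetilde{\nabla f}\cdot\big(T_i+t\,\p_i(\varphi_h-\varphi)e_n\big).
\end{equation}

\subsection{The limiting eigenvalue problem}\label{eig}
Let $\bu=(u,p)\in\cV$, so that $\p_iu=p\cdot T_i$ in a chart. Mollifying $\varphi$, one sees that $\p_j(p_n\p_i\varphi)-\p_i(p_n\p_j\varphi)=\p_jp_n\p_i\varphi-\p_ip_n\p_j\varphi$ in the sense of distributions. The equality $\p_j\p_iu=\p_i\p_ju$ thus gives $\p_jp\cdot T_i=\p_ip\cdot T_j$, that is, $P\nabla_\Gamma p$ is symmetric. Consequently the symmetric matrices $S$ with $SP=\nabla_\Gamma p$ are
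\[
S=P\nabla_\Gamma p+2\nu\odot(\nabla_\Gamma p)^T\nu+c\,\nu\otimes\nu,\qquad c\in\R.
\]
Among them, $W(S)$ is least for $c=-\sigma\Div_\Gamma p$. We call the minimiser $E$ and set $M:=\cA E$. Then
\begin{equation}\label{EM}
EP=\nabla_\Gamma p,\qquad M\nu\cdot\nu=0,\qquad Q_0(\bu,\bu)=\int_\Gamma W(E).
\end{equation}
It follows that $Q_0(\bu,(v,r))=\int_\Gamma M:S$ for every symmetric $S\in L^2$ with $SP=\nabla_\Gamma r$. In particular, an eigenfunction of \eqref{limit} satisfies
\begin{equation}\label{equil}
\int_\Gamma M:D^2V-\eta uV=0,\qquad\forall V\in C^2(\R^n).
\end{equation}

If $Q_0(\bu,\bu)=0$, then on each component of $\Gamma$ the vector $p$ is constant and $u=p\cdot x+{\rm const}$. No component lies in a hyperplane, as it would be open and compact there. Hence
\begin{equation}\label{kernel}
Q_0(\bu,\bu)=0\ \text{ and }\ u=0\quad\Longrightarrow\quad p=0 .
\end{equation}
By \eqref{EM}, \eqref{kernel} and Rellich's theorem, $Q_0(\bu,\bu)+\int_\Gamma u^2$ is equivalent to the squared $H^1\times H^1$ norm on $\cV$. The form $\int_\Gamma uv$ is compact on $\cV$, and has infinite rank because $\cV$ contains $(V,\nabla V)|_\Gamma$ for all smooth $V$. So \eqref{limit} has eigenvalues $\eta_j\nearrow+\infty$. They are the min-max values of $Q_0(\bu,\bu)/\int_\Gamma u^2$, the quotient being $+\infty$ if $u=0\neq p$.

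\subsection{Regularity of the limiting eigenfunctions}

\begin{lemma}\label{reg}
Let $\Gamma$ be of class $C^{1,\alpha}$, $0<\alpha<1$, and let $\bu$ be an eigenfunction of \eqref{limit}. There is $U\in C^{2,\alpha}(\R^n)$, depending linearly on $\bu$, such that $(U,\nabla U,D^2U)=(u,p,E)$ on $\Gamma$.
\end{lemma}
\begin{proof}
We work in a chart. Since $ET_i=\p_ip$,
\begin{equation}\label{compat}
\p_j(ET_i)=\p_i(ET_j)\quad\text{in }B .
\end{equation}
Let $\chi\in C_c^\infty(B)$, let $\psi$ be an even Schwartz function with $\hat\psi\in C_c^\infty(\R^{n-1}\setminus\{0\})$, and put $\kappa_0(z):=(1+|z|)^{-n}$. Let $\psi_\eps$ and $\kappa_\eps$ be the mass preserving dilations of $\psi$ and $\kappa_0$. We claim that
\begin{equation}\label{LP}
|\psi_\eps*(\chi E)|\lesssim\eps^\alpha\,\kappa_\eps*\big((|E|+|u|)1_B\big)\quad\text{on }\R^{n-1},\qquad0<\eps\le1 .
\end{equation}

Fix $y_0$ and put $m=\nabla\varphi(y_0)$, $\nu_0=(-m,1)$, $T_i^0=e_i+m_ie_n$. Identify $\xi\in\R^{n-1}\setminus\{0\}$ with $(\xi,0)$, and let $K$ be the span of $\xi\otimes\xi$, $\xi\odot\nu_0$ and $\nu_0\otimes\nu_0$. The vectors $\xi_iT_j^0-\xi_jT_i^0$ span $\{\xi,\nu_0\}^\perp$, so the matrices $e_k\odot(\xi_iT^0_j-\xi_jT^0_i)$ span $K^\perp$. As $\cA$ is positive, the space of symmetric matrices is $\cA K\oplus K^\perp$.

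Given a constant symmetric $S$, we expand $\hat\psi(\xi)S$ in these generators, with coefficients smooth in $(\xi,m)$, and invert the Fourier transform:
\[
\psi S=\cA\big(D^2f_0+2\nabla f_1\odot\nu_0+2f_2\,\nu_0\otimes\nu_0\big)+\sum_{i,j}\big(\p_i\beta_{ij}\odot T_j^0-\p_j\beta_{ij}\odot T_i^0\big).
\]
Here the scalars $f_k$ and the vectors $\beta_{ij}$ are bounded in the Schwartz class, uniformly in $y_0$. Evaluate this identity at $z=(y-y_0)/\eps$, multiply by $\eps^{1-n}\chi E$ and integrate in $y$.

The contribution of the last sum is bounded as in \eqref{LP}: test \eqref{compat} with $\eps^{2-n}\chi\beta_{ij}(z)$ and use $|T_i-T_i^0|\lesssim\eps^\alpha|z|^\alpha$. For the first term, let $\ell(x):=x_n-\varphi(y_0)-m\cdot(y-y_0)$ and test \eqref{equil} with
\[
V=\eps^{3-n}\chi(y)\sum_{k=0}^2f_k(z)(\ell/\eps)^k,
\]
cut off in $x_n$ away from $\Gamma\cap\cC$. On $\Gamma\cap\cC$ we have $|\ell/\eps|\lesssim\eps^\alpha|z|^{1+\alpha}$. Hence $|V|\lesssim\eps^{3-n}\kappa_0(z)$ and
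\[
D^2V=\eps^{1-n}\Big[\chi\big(D^2f_0+2\nabla f_1\odot\nu_0+2f_2\,\nu_0\otimes\nu_0\big)+O(\eps^\alpha\kappa_0(z))\Big].
\]
Since $|g(y)-g(y_0)|\lesssim\eps^\alpha|z|^\alpha$, this proves \eqref{LP}.

Suppose now that $E,p,u\in L^r(\Gamma)$, and let $r\le s\le\infty$ with $\frac1r-\frac1s<\frac\alpha{n-1}$. By \eqref{LP} and Young's inequality, the Littlewood--Paley pieces of $\chi E$ are summable in $L^s$, so $E\in L^s(\Gamma)$. Also $p,u\in W^{1,r}(\Gamma)\subset L^s(\Gamma)$. Starting from $r=2$, we reach $r=\infty$ in finitely many steps. Then \eqref{LP} gives $\|\psi_\eps*(\chi E)\|_\infty\lesssim\eps^\alpha$, which means that $E\in C^{0,\alpha}(\Gamma)$.

Integrating $dp=E\,dx$ and $du=p\cdot dx$ along paths in $\Gamma$ we obtain, for $x,x+e\in\Gamma$,
\begin{gather*}
|p(x+e)-p(x)-E(x)e|\lesssim|e|^{1+\alpha},\\
|u(x+e)-u(x)-p(x)\cdot e-\tfrac12E(x)e\cdot e|\lesssim|e|^{2+\alpha}.
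\end{gather*}
By Whitney's theorem \cite[Ch.~VI, Thm.~4]{Stein}, any triple $(u,p,E)$ on a compact set with $E\in C^{0,\alpha}$ and these two bounds is the $2$-jet of a $C^{2,\alpha}(\R^n)$ function, which depends linearly on the triple.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}\label{pmain}

\step{Step 1 (compactness).} Let $\|V_h\|_h\lesssim1$ along a sequence $h\to0^+$. We show that, up to a subsequence, the traces of $(V_h,\nabla V_h)$ converge in $L^2(\Gamma)$ to some $\bu=(u,p)\in\cV$, and
\begin{equation}\label{lsc}
\begin{gathered}
(V_h,V_h)_h\to\int_\Gamma u^2,\qquad\frac1h\int_{\omega_h}|\nabla V_h|^2\to\int_\Gamma|p|^2,\\
Q_0(\bu,\bu)\le\liminf Q_h(V_h,V_h).
\end{gathered}
\end{equation}
By \eqref{chain}, in each chart $\tilde V_h$ and $\widetilde{\nabla V_h}$ are bounded in $H^1(\Sigma)$, and their $t$-derivatives are $O(h)$ in $L^2(\Sigma)$. A subsequence converges weakly in $H^1(\Sigma)$, and strongly in $L^2(\Sigma)$, to functions $u,p$ independent of $t$. The traces at $t=0$ have the same limits, so different charts give the same $u$ and $p$.

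We may also assume that $\widetilde{D^2V_h}\rightharpoonup S$ in $L^2(\Sigma)$. By Lemma \ref{geom} and dominated convergence we can pass to the limit in \eqref{chain}, obtaining $\p_iu=p\cdot T_i$ and $\p_ip=ST_i$. Thus $\bu\in\cV$ and $W(S)\ge W(E)$ a.e.\ in $\Sigma$. Finally,
\[
\frac1h\int_{\omega_h}f=\sum_l\int_{\Sigma_l}\tilde f\,\tilde\chi_l\,g_h\,dy\,dt,
\]
and $\tilde\chi_lg_h\to(\chi_l|_\Gamma)g$ boundedly a.e. Strong convergence and weak lower semicontinuity give \eqref{lsc}.

\step{Step 2 (coercivity estimate).} For all small $h$,
\begin{equation}\label{coerc}
\|V\|_h^2\lesssim Q_h(V,V)+(V,V)_h,\qquad\forall V\in H^2(\omega_h).
\end{equation}
Otherwise there is a sequence $h\to0^+$ with $\|V_h\|_h=1$ and $Q_h(V_h,V_h)+(V_h,V_h)_h\to0$. By \eqref{lsc} its limit has $Q_0(\bu,\bu)=0$, $u=0$ and $\int_\Gamma|p|^2=1$, contradicting \eqref{kernel}.

\step{Step 3 (trial functions).} Given $\bu\in\cV$, we construct smooth functions $U_h$, linear in $\bu$, such that in each chart
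\begin{equation}\label{recov}
\|\tilde U_h-u\|_{L^2(\Sigma)}\lesssim h,\qquad\|\widetilde{D^2U_h}-E\|_{L^2(\Sigma)}\to0 .
\end{equation}
Let $\{x_i\}$ be a maximal $h$-separated subset of $\Gamma$. The balls $B_i:=B(x_i,2h)$ cover $\omega_h$. Take $\vartheta_i\in C_c^\infty(B(x_i,3h))$ with $\sum\vartheta_i=1$ on $\bigcup B_i$ and $|D^k\vartheta_i|\lesssim h^{-k}$. In a chart containing $x_i$ well inside, let $\Gamma_i$ be the part of $\Gamma$ above the ball of radius $(L+7)h$ centred at the projection of $x_i$. The sets $\Gamma_i$ have bounded overlap and Poincar\'e constant $O(h)$.

Let $\Pi_i$ be the quadratic polynomial for which $\Pi_i-u$, $\nabla\Pi_i-p$ and $D^2\Pi_i-E$ have mean zero on $\Gamma_i$, and put $d_i:=\|E-D^2\Pi_i\|_{L^2(\Gamma_i)}$. We have $\nabla_\Gamma(p-\nabla\Pi_i)=(E-D^2\Pi_i)P$ and $\nabla_\Gamma(u-\Pi_i)=P(p-\nabla\Pi_i)$, hence
\[
\|p-\nabla\Pi_i\|_{L^2(\Gamma_i)}\lesssim hd_i,\qquad\|u-\Pi_i\|_{L^2(\Gamma_i)}\lesssim h^2d_i .
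\]
Write $l\sim i$ if $|x_l-x_i|\le6h$. In that case $\Gamma_i\cap\Gamma_l\supset\Gamma\cap B(x_i,h)$, a set of measure $\gtrsim h^{n-1}$. Comparing the two polynomials on this set, successively for $k=2,1,0$, we get
\[
\sup_{B_i}|D^k(\Pi_l-\Pi_i)|\lesssim h^{2-k-\frac{n-1}2}(d_i+d_l).
\]
Set $U_h:=\sum\vartheta_i\Pi_i$. On $B_i$ we have $U_h-\Pi_i=\sum_{l\sim i}\vartheta_l(\Pi_l-\Pi_i)$, so $D^k(U_h-\Pi_i)$ satisfies the same bound with $\sum_{l\sim i}d_l$ in place of $d_i+d_l$. The set $\Sigma^i:=\Phi_h^{-1}(B_i)$ has measure $O(h^{n-1})$, and $(y,\varphi(y))\in\Gamma_i$ for $(y,t)\in\Sigma^i$. Therefore
\begin{equation}\label{local}
\|\widetilde{D^2U_h}-E\|_{L^2(\Sigma^i)}\lesssim\sum_{l\sim i}d_l .
\end{equation}
Similarly $\|\tilde U_h-u\|_{L^2(\Sigma^i)}\lesssim h\sum_{l\sim i}(\|p\|_{L^2(\Gamma_l)}+h\|E\|_{L^2(\Gamma_l)})$, where we also use that $\Pi_i$ varies by $O(h\sup|\nabla\Pi_i|)$ along vertical segments of length $O(h)$. Now $\sum d_i^2\lesssim\|E\|^2_{L^2(\Gamma)}$, and $\sum d_i^2\to0$ when $E$ is replaced by a continuous field. Hence $\sum d_i^2\to0$ in general, and \eqref{recov} follows.

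\step{Step 4 (passage to the limit).} By \eqref{recov} and Lemma \ref{geom}, $Q_h(U_h,U_h)\to Q_0(\bu,\bu)$ and $(U_h,U_h)_h\to\int_\Gamma u^2$. Applying this on the span of the first $j$ eigenfunctions of \eqref{limit}, we obtain $\limsup\mu_j(h)\le\eta_j$.

By \eqref{coerc}, it follows that $\|V_{h,j}\|_h\lesssim1$ for each $j$. Step 1 and a diagonal argument provide limits $\bu_j$, with $u_j$ orthonormal in $L^2(\Gamma)$. By \eqref{lsc}, the Rayleigh quotient on the span of $\bu_1,\dots,\bu_j$ is at most $\liminf\mu_j(h)$. Hence $\mu_j(h)\to\eta_j$. Since $Q_0(\bu_j,\bu_j)\le\eta_j$ for all $j$, induction on $j$ shows that $\bu_j$ is an eigenfunction for $\eta_j$. \qed

\subsection{Proof of Theorem \ref{rate}}\label{prate}

Let $\Gamma$ be of class $C^{1,\alpha}$. Let $\bu$ be an eigenfunction of \eqref{limit} with eigenvalue $\eta$ and $\int_\Gamma u^2=1$, and let $U$ be given by Lemma \ref{reg}. All estimates below are uniform in such $\bu$, the eigenspace being finite dimensional. We put
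\[
b_h:=Q_h-\eta(\cdot,\cdot)_h,\qquad F:=W(D^2U)-\eta U^2,
\]
and note that $\int_\Gamma F=0$.

\step{Step 1 (the moment $M$ acts only on tangential derivatives).} For every symmetric $S\in L^2(\Gamma)$ and every $z\in H^1(\Gamma;\R^n)$,
\begin{equation}\label{pair}
\Big|\int_\Gamma M:S\Big|\lesssim\|SP-\nabla_\Gamma z\|_{L^1}+h^\alpha\|\nabla_\Gamma z\|_{L^2}+h^{\alpha-1}\|z\|_{L^2}.
\end{equation}
Indeed, since $M\nu\cdot\nu=0$, we have $M:S=N:SP$ with $N:=PMP+2\nu\otimes M\nu\in C^{0,\alpha}(\Gamma)$. By the partition of unity, $\int_\Gamma N:\nabla_\Gamma z$ is a sum of terms $\int N_i\cdot\p_iz\,dy$ with $N_i\in C^{0,\alpha}_c(B)$. Write $N_i=(N_i-N_i*\rho_h)+N_i*\rho_h$ and integrate the second part by parts. Then \eqref{pair} follows from
\begin{equation}\label{moll}
\|N_i-N_i*\rho_h\|_{L^2}+h\|\nabla(N_i*\rho_h)\|_{L^2}\lesssim h^\alpha .
\end{equation}

\step{Step 2 (the residual).} We prove that
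\begin{equation}\label{res}
|b_h(U,V)|\lesssim h^\alpha\|V\|_h,\qquad\forall V\in H^2(\omega_h).
\end{equation}
We may assume that $V$ is smooth and supported in the support of one $\chi_l$. Define
\[
f^\sharp(y):=\int_0^1\tilde f(y,t)\,dt,\qquad f^\flat(y):=\int_0^1f(y,\varphi(y)+th)\,dt .
\]
Both averages involve only points of $\omega_h$, because $g_h\ge1$. By Lemmas \ref{geom} and \ref{reg},
\[
b_h(U,V)=\int_\Gamma\big(M:(D^2V)^\sharp-\eta uV^\sharp\big)+O(h^\alpha\|V\|_h).
\]
The same integral with $\flat$ in place of $\sharp$ vanishes, by \eqref{equil} applied to the translates $V(\cdot+the_n)$. We subtract it and set $S:=(D^2V)^\sharp-(D^2V)^\flat$ and $z:=(\nabla V)^\sharp-(\nabla V)^\flat$. Integration along vertical segments gives $\|z\|_{L^2}+\|V^\sharp-V^\flat\|_{L^2}\lesssim h\|V\|_h$. By \eqref{chain}, $\|\nabla_\Gamma z\|_{L^2}\lesssim\|V\|_h$ and
\[
\|ST_i-\p_iz\|_{L^1}\lesssim\|\nabla\varphi_h-\nabla\varphi\|_{L^2(B)}\|V\|_h\lesssim h^\alpha\|V\|_h .
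\]
Now \eqref{pair} gives \eqref{res}.

\step{Step 3 (the energy).} Extend $\nu$ to $\bar\nu\in C^{0,\alpha}(\R^n)$. Near $\Gamma$, for small $\eps$, set $X_\eps:=\bar\nu*\rho_\eps/|\bar\nu*\rho_\eps|$ and $U_\eps:=U*\rho_\eps$. Then
\begin{gather*}
|X_\eps-\nu|\lesssim\eps^\alpha\ \text{ on }\Gamma,\qquad|D^kX_\eps|\lesssim\eps^{\alpha-k}\quad(k=1,2),\\
|D^k(U-U_\eps)|\lesssim\eps^{2+\alpha-k}\quad(k\le2),\qquad|D^3U_\eps|\lesssim\eps^{\alpha-1}.
\end{gather*}
For a vector field $X=(X^k)$, smooth near $\Gamma$, define
\begin{gather*}
\cR(X,V):=\sum_k\big(\p_kV\,D^2X^k+2\nabla X^k\odot\nabla\p_kV\big),\\
\Lambda[X]:=\int_\Gamma F\Div_\Gamma X-2M:\cR(X,U).
\end{gather*}
For smooth $V$ we have $\cR(X,V)=D^2(X\cdot\nabla V)-(X\cdot\nabla)D^2V$. Suppose that $|D^kX|\lesssim\eps^{\alpha-k}$ for $k=1,2$, and let $\delta\le\eps$. Then $|\cR(X,U-U_\delta)|\lesssim\eps^{\alpha-1}\delta^\alpha$. Testing \eqref{equil} with $X\cdot\nabla U_\delta$ yields
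\begin{equation}\label{star}
\Lambda[X]=\int_\Gamma\big(F\Div_\Gamma X+2M:(X\cdot\nabla)D^2U_\delta-2\eta u\,X\cdot\nabla U_\delta\big)+O(\eps^{\alpha-1}\delta^\alpha).
\end{equation}
We claim that
\begin{equation}\label{energy}
b_h(U,U)=\frac h2\Lambda[X_h]+O(h^{2\alpha}).
\end{equation}

\emph{Step 3a: change of variables.} Let $X=X_h$ and $\Psi(x,t):=x+tX(x)$ for $x\in\Gamma$, $|t|\le2h$. For $x,x'\in\Gamma$ with $|x-x'|\le4h$,
\begin{equation}\label{almost}
|X(x)\cdot(x'-x)|+h|X(x)-X(x')|\lesssim h^\alpha|x'-x| .
\end{equation}
If $\Psi(x,t)=\Psi(x',t')$, then $x'-x=(t-t')X(x)+t'(X(x)-X(x'))$. By \eqref{almost}, the components of $x'-x$ along $X(x)$ and orthogonal to it are both $O(h^\alpha|x'-x|)$. So $\Psi$ is injective for small $h$.

In an orthonormal frame adapted to $\Gamma$, the differential of $\Psi$ is $I+O(h^\alpha)$. Since $X\cdot\nu=1-\frac12|X-\nu|^2$, its determinant is $1+t\Div_\Gamma X+O(h^{2\alpha})$. Moreover, \eqref{almost} gives
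\[
|\Psi(x,t)-x'|^2\ge t^2-C|t|h^\alpha|x'-x|+|x'-x|^2\ge t^2(1-C'h^{2\alpha}),
\]
so that $(1-C'h^{2\alpha})|t|\le\dist(\Psi(x,t),\Gamma)\le|t|$.

It follows that $\Psi(\Gamma\times(0,2h))\cap\omega_h$ is open and closed in $\omega_h$. It contains all points of $\Omega$ close enough to $\Gamma$, and every component of $\omega_h$ reaches $\Gamma$, so it equals $\omega_h$. Thus $\omega_h$ contains $\Psi(\Gamma\times(0,h))$ and differs from it by a set of measure $O(h^{1+2\alpha})$. As $F\circ\Psi-F$ and $t\Div_\Gamma X$ are both $O(h^\alpha)$, and $\int_\Gamma F=0$, we obtain
\begin{equation}\label{cv}
b_h(U,U)=\frac h2\int_\Gamma F\Div_\Gamma X+\frac1h\int_0^h\!\!\int_\Gamma(F\circ\Psi-F)\,dt+O(h^{2\alpha}).
\end{equation}

\emph{Step 3b: the last integral.} For fixed $t\in(0,h)$ define on $\Gamma$
\[
S:=D^2U\circ\Psi-D^2U-t(X\cdot\nabla)D^2U_h,\qquad z:=\nabla U\circ\Psi-\nabla U-t(D^2U_h)X .
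\]
Then $|S|\lesssim h^\alpha$ and $|z|\lesssim h^{1+\alpha}$. For a unit tangent vector $\tau$,
\[
\p_\tau z-S\tau=t(D^2U\circ\Psi-D^2U_h)\p_\tau X=O(h^{2\alpha}).
\]
By \eqref{pair}, $\int_\Gamma M:S=O(h^{2\alpha})$. On the other hand, expanding the quadratic form $W$,
\[
F\circ\Psi-F=2M:S+2t\big(M:(X\cdot\nabla)D^2U_h-\eta u\,X\cdot\nabla U_h\big)+O(h^{2\alpha}).
\]
Inserting this in \eqref{cv} and using \eqref{star} with $\delta=\eps=h$ proves \eqref{energy}.

\step{Step 4 (the cancellation).} Let $Y:=X_\eps-X_{\eps'}$ with $\eps/2\le\eps'\le\eps$. We show that
\begin{equation}\label{gain}
|\Lambda[Y]|\lesssim\eps^{2\alpha-1+\alpha^2}.
\end{equation}
On $\Gamma$ we have $|D^kY|\lesssim\eps^{\alpha-k}$ for $k\le2$. In addition, $Y$ is almost tangential:
\[
Y\cdot\nu=\tfrac12\big(|X_{\eps'}-\nu|^2-|X_\eps-\nu|^2\big)=O(\eps^{2\alpha}).
\]
Choose $\delta:=\eps^{1+\alpha}$ and put $F_\delta:=W(D^2U_\delta)-\eta U_\delta^2$, so that $|\nabla F_\delta|\lesssim\delta^{\alpha-1}$. Each of the quantities
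\[
\eps^{\alpha-1}\delta^\alpha,\qquad\eps^{2\alpha}\delta^{\alpha-1},\qquad\eps^\alpha\delta^{2\alpha-1}
\]
is at most $\theta:=\eps^{2\alpha-1+\alpha^2}$. In \eqref{star} we replace $F$, $M$, $u$ by $F_\delta$, $\cA D^2U_\delta$, $U_\delta$, which differ from them by $O(\delta^\alpha)$. With $Z:=F_\delta Y$ we get
\[
\Lambda[Y]=\int_\Gamma\big(\Div_\Gamma Z+(Y\cdot\nu)\p_\nu F_\delta\big)+O(\theta)=\int_\Gamma\Div_\Gamma Z+O(\theta).
\]
Now let $X=X_\delta$, and cut off $X$ and $Z$ away from $\Gamma$. The field with components $\sum_k\p_k(X^iZ^k-Z^iX^k)$ is divergence free, so its flux through $\Gamma$ vanishes:
\[
\int_\Gamma\big[(\nu\cdot X)\Div Z-\nu\cdot(X\cdot\nabla)Z\big]=\int_\Gamma(Z\cdot\nu)\Div X-\nu\cdot(Z\cdot\nabla)X .
\]
The bracket equals $\Div_\Gamma Z+O(\delta^\alpha|\nabla Z|)$, and $|\nabla Z|\lesssim\eps^{\alpha-1}+\eps^\alpha\delta^{\alpha-1}$. The first term on the right is $O(\eps^{2\alpha}\delta^{\alpha-1})$. As $|X|=1$ near $\Gamma$, we have $\nu\cdot(Z\cdot\nabla)X=(\nu-X)\cdot(Z\cdot\nabla)X=O(\eps^\alpha\delta^{2\alpha-1})$. This proves \eqref{gain}.

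We sum \eqref{gain} over dyadic scales. If $\alpha<\frac12$, we get $|\Lambda[X_h]|\lesssim h^{2\alpha-1}$, and we set $\lambda(\bu):=0$. If $\alpha\ge\frac12$, the exponent in \eqref{gain} is positive, so the limit
\begin{equation}\label{lambda}
\lambda(\bu):=\frac12\lim_{\eps\to0^+}\Lambda[X_\eps]
\end{equation}
exists and $|\Lambda[X_h]-2\lambda(\bu)|\lesssim h^{2\alpha-1}$. In either case $\lambda$ is a quadratic form on the eigenspace, and by \eqref{energy}
\begin{equation}\label{defect}
b_h(U,U)=h\lambda(\bu)+O(h^{2\alpha}).
\end{equation}

\step{Step 5 (conclusion).} Let $\mathcal J:=\{j:\eta_j=\eta\}$. By Theorem \ref{main}, $|\mu_k(h)-\eta|\gtrsim1+\mu_k(h)$, uniformly in $k\notin\mathcal J$, for small $h$. Write $U=\sum c_kV_{h,k}$ and test \eqref{res} with $V=\sum_{k\notin\mathcal J}\operatorname{sgn}(\mu_k(h)-\eta)c_kV_{h,k}$. Using \eqref{coerc}, we find
\[
\sum_{k\notin\mathcal J}(1+\mu_k(h))c_k^2\lesssim h^{2\alpha}.
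\]
By Lemma \ref{geom}, $(U,U)_h=1+O(h^\alpha)$. Hence $U^\circ:=\sum_{k\in\mathcal J}c_kV_{h,k}$ satisfies
\[
(U^\circ,U^\circ)_h=1+O(h^\alpha),\qquad\frac{b_h(U^\circ,U^\circ)}{(U^\circ,U^\circ)_h}=h\lambda(\bu)+O(h^{2\alpha}).
\]
In particular, $\bu\mapsto U^\circ$ is an isomorphism from the limiting eigenspace onto the span of $\{V_{h,k}\}_{k\in\mathcal J}$. Let $\lambda_j$, $j\in\mathcal J$, be the eigenvalues of $\lambda$ with respect to $\int_\Gamma u^2$, in increasing order. The min-max principle gives $\mu_j(h)-\eta=h\lambda_j+O(h^{2\alpha})$, which is the statement for $C^{1,\alpha}$ domains.

\step{Step 6 (polygons).} On each side the eigenfunctions solve the constant coefficient equations of Subsection \ref{poly}, so $E$ and $N$ are piecewise Lipschitz. In place of $U$ we use the function $U_h$ of Subsection \ref{pmain}, Step 3. There $d_i\lesssim h^{3/2}$, except for a bounded number of indices, near the vertices, for which $d_i\lesssim h^{1/2}$. By \eqref{local}, $\widetilde{D^2U_h}-E$ is $O(h)$ in $L^1(\Sigma)$ and $O(h^{1/2})$ in $L^2(\Sigma)$. Moreover, $g_h=g$ and $\nabla\varphi_h=\nabla\varphi$ outside a set of measure $O(h)$.

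Together with \eqref{recov}, this gives $b_h(U_h,U_h)=O(h)$ and $(U_h,U_h)_h=1+O(h)$. Estimate \eqref{moll} holds with $\alpha=\frac12$. So Steps 1, 2 and 5 apply with $\alpha=\frac12$ and $\lambda=0$. \qed

\subsection{Proof of Theorem \ref{sharp}}

\step{Proof of (i).} If $\Gamma$ is smooth, take $\bar\nu$ smooth, so that $X_\eps\to\bar\nu/|\bar\nu|$ in $C^2$ near $\Gamma$. Letting $\delta\to0$ in \eqref{star} shows that $\Lambda[X]=0$ whenever $X=0$ on $\Gamma$. Hence $\lambda(\bu)=\frac12\Lambda[X]$ for any smooth $X$ equal to $\nu$ on $\Gamma$. For the unit ball choose $X=-x$. Then $\Div_\Gamma X$ is constant and $\cR(X,U)=-2D^2U$, so $\lambda(\bu)=2\int_\Gamma M:E=2\eta\int_\Gamma u^2$.

\step{Proof of (ii) and (iii).} Let $1/h_k$ be increasing even integers, and let $a_k>0$ have small sum and satisfy
\begin{equation}\label{seq}
\sum_{l>k}a_l\le\frac{h_k^3}{10},\qquad h_k\Big(1+\sum_{l<k}\frac{a_l}{h_l}\Big)=o(a_k^2).
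\end{equation}
Identify $\R^2$ with $\mathbb C$ and define
\[
\theta(s):=s+\sum_la_l\sin(s/h_l),\qquad\gamma'=\tau:=e^{i\theta},\qquad\gamma(0):=-\frac12\int_0^\pi\tau .
\]
Then $\gamma(s+\pi)=-\gamma(s)$. So $\gamma$ is a closed curve of length $2\pi$, and it is simple because it is $C^1$-close to a circle. Let $\Omega$ be its interior, and put $\eta:=\eta_4>0$. We shall prove that, for some $c>0$,
\begin{equation}\label{lower}
\mu_4(h_k)\ge\eta+ca_k^2\qquad\text{for all large }k .
\end{equation}
This suffices. For (ii), take $a_k=h_k^\alpha$ with $h_k$ decreasing fast enough; then \eqref{seq} holds because $2\alpha<1$, and $\theta\in C^{0,\alpha}$. For (iii), choose at each stage first $a_k$ and then $h_k$, so small that also $\varpi(h_k)\le a_k^2/k$.

\step{Step 1 (coordinates).} Write $h=h_k$, $a=a_k$, $\delta=h^3$ and $h'=h-2\delta$. Let $\theta_k$, $\gamma_k$, $\tau_k$ be defined by the partial sum over $l\le k$, and let $\nu_k=i\tau_k$. By \eqref{seq}, $|\gamma-\gamma_k|+|\tau-\tau_k|\le\delta$ and
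\begin{equation}\label{curv}
h\theta_k'=a\cos(s/h)+o(a^2).
\end{equation}
The curves $\gamma_k$ are uniformly bi-Lipschitz embeddings, and $h|\theta_k'|\to0$ uniformly. As in Step 3a above, normal coordinates around $\gamma_k$ are therefore injective up to distance $2h$. Let $\cT$ be the image of
\[
\Psi(s,t):=\gamma_k(s)+(\delta+h't)\nu_k(s),\qquad s\in\R/2\pi\mathbb Z,\quad0<t<1 .
\]
Then $\cT\subset\omega_h$ and $|\omega_h\setminus\cT|\lesssim\delta$. The Jacobian is $h'J$, where $J:=1-(\delta+h't)\theta_k'=1+O(a)$.

Let $V=V_{h,4}$, which is $(\cdot,\cdot)_h$-orthogonal to the affine functions. Put $r:=\nabla V\circ\Psi$ and $v:=V\circ\Psi(\cdot,0)$. By \eqref{coerc}, $V\circ\Psi$ and $r$ are bounded in $H^1$, with $t$-derivatives $O(h)$ in $L^2$. If $G=V^2$, or $G$ is the product of $V$ and a fixed affine function, then
\[
\frac1h\int_{\omega_h}G=\int G\circ\Psi(s,0)\,ds+O(h).
\]
Indeed, the embedding $H^1(\Sigma)\subset L^4(\Sigma)$ shows that $\omega_h\setminus\cT$ contributes $O((\delta/h)^{1/2})=O(h)$. The term containing $\theta_k'$ is $O(h)$ after an integration by parts in $s$, because $\theta_k(s)-s$ is bounded. Thus the $L^2(ds)$-projection $f$ of $v$ onto the orthogonal complement of the affine functions of $\gamma$ satisfies $\|f\|_{L^2}^2=1+O(h)$.

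\step{Step 2 (the limiting moment).} Let $\bu\in\cV$ solve $Q_0(\bu,(\hat v,\hat p))=\int f\hat v$ for all $(\hat v,\hat p)\in\cV$. Since $M\nu\cdot\nu=0$, we can write $M=q\odot\tau$ for a vector field $q$. With $W^*(S):=\cA^{-1}S:S$,
\begin{equation}\label{compl}
\int W^*(q\odot\tau)=Q_0(\bu,\bu)\le\frac{\|f\|^2_{L^2}}\eta=\frac1\eta+O(h).
\end{equation}
The equation reads $\int q\cdot\hat p'=\int f\hat v$, where $\hat v'=\tau\cdot\hat p$ and $\hat p$ is any periodic $H^1$ field with $\int\tau\cdot\hat p=0$. Hence
\[
q'=-\Theta\tau,\qquad\Theta'=-f,
\]
for a periodic function $\Theta$, whose additive constant is the Lagrange multiplier. Testing the first identity with $\hat p$ fixed, $\int\tau\cdot\hat p\ne0$, bounds this constant. So $\Theta$, $q$ and $q'$ are bounded uniformly in $k$.

\step{Step 3 (a better moment in the layer).} For $0\le\beta\le1$ let
\[
\psi:=t+\beta a\zeta,\qquad\zeta:=-\cos(s/h)\sin(\pi t),\qquad M_\beta:=q\odot\big(\psi_t\tau_k-h'\psi_s\nu_k/J\big).
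\]
We have $r_s=J(D^2V)\tau_k$ and $r_t=h'(D^2V)\nu_k$. Since $\psi_s=0$ for $t=0,1$, integration by parts gives
\[
\iint(D^2V\circ\Psi):M_\beta\,J=\iint q\cdot(\psi_tr_s-\psi_sr_t)=\iint\Theta\,\tau\cdot r\,\psi_t .
\]
We replace $r(s,t)$ by $r(s,0)$, at a cost $O(h)$, and use $\int_0^1\psi_t\,dt=1$. The last integral becomes $\int\Theta v'+O(h)=\int fv+O(h)=1+O(h)$. The inequality $2\eta\,S:M_\beta\le W(S)+\eta^2W^*(M_\beta)$ therefore yields
\begin{equation}\label{dual}
2\eta\le\mu_4(h)+\eta^2I(\beta)+O(h),\qquad I(\beta):=\iint W^*(M_\beta)J .
\end{equation}

Set $A_0:=W^*(q\odot\tau_k)$, $A_1:=\cA^{-1}(q\odot\tau_k):(q\odot\nu_k)$ and $A_2:=W^*(q\odot\nu_k)$. Then
\[
I(\beta)=\iint A_0J+2\beta a\iint\big(A_0J\zeta_t-h'A_1\zeta_s\big)+O(\beta^2a^2).
\]
We have $A_1'=(A_2-A_0)\theta_k'+O(1)$. The sum $A_0+A_2$ depends only on $q$, so it is uniformly Lipschitz and $\int(A_0+A_2)\theta_k'=O(1)$. These two facts give $\int A_0\theta_k'=O(1)$, whence $\iint A_0J=\int A_0+O(h)$. Integrating by parts and using \eqref{curv},
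\[
\iint\big(A_0J\zeta_t-h'A_1\zeta_s\big)=h'\iint(A_0\theta_k'+A_1')\zeta=-\frac{2a}\pi\int A_2\cos^2(s/h)\,ds+o(a).
\]
Now $A_2\gtrsim|q|^2$, and $\int|q|^2\cos^2(s/h)=\frac12\int|q|^2+O(h)$. By \eqref{dual} with $\beta=0$ and Theorem \ref{main}, $\int A_0\ge1/\eta-o(1)$, so that $\int|q|^2\gtrsim1$. By \eqref{compl}, $\int A_0\le1/\eta+O(h)$. Altogether, with $c,C>0$ independent of $k$ and $\beta$,
\[
I(\beta)\le\frac1\eta-c\beta a^2+C\beta^2a^2+o(a^2).
\]
Fixing $\beta$ small and inserting this in \eqref{dual} proves \eqref{lower}.

\step{Proof of (iv).} Take disjoint closed arcs $I_k$ of the unit circle which accumulate only at a point outside their union. Let $f\ge0$ vanish outside these arcs, belong to $C^{0,\beta}$ for all $\beta<1$, and have unbounded variation on each $I_k$. A rapidly convergent sum of cut-off Weierstrass functions will do. Let $\Omega=\{|x|<1+f(x/|x|)\}$.

Choose smooth functions $V_k$ with disjoint supports, such that $V_k=1$ on an open set $O_k$ containing the part of $\Gamma$ over $I_k$, and $\Gamma$ is circular near the support of $\nabla V_k$. Then $Q_h(V_k,V_k)$ is bounded as $h\to0^+$. The functions $\min\{1,\dist(\cdot,\R^2\setminus\Omega)/h\}$ converge to $1_\Omega$ in $L^1$, and have total variation $|\omega_h\cap O_k|/h$ in $O_k$. Since $\Omega$ has infinite perimeter in $O_k$, lower semicontinuity gives $(V_k,V_k)_h\to+\infty$. Using $V_1,\dots,V_j$ as trial functions, we get $\mu_j(h)\to0$. \qed

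\section{Final remarks}\label{final}

\subsection{Smooth boundaries}
If $\Gamma$ is smooth, write $p=\nabla_\Gamma u+w\nu$ and let $\mathcal S:=-\nabla_\Gamma\nu$ be the shape operator. Then $\cV$ is identified with the pairs $(u,w)\in H^2(\Gamma)\times H^1(\Gamma)$, and \eqref{Q0} becomes
\begin{equation}\label{smooth}
(1-\sigma)\int_\Gamma|\nabla_\Gamma^2u-w\mathcal S|^2+2|\nabla_\Gamma w+\mathcal S\nabla_\Gamma u|^2+\sigma(\Delta_\Gamma u-w\tr\mathcal S)^2,
\end{equation}
where $\nabla^2_\Gamma$ is the Riemannian Hessian. For a planar curve with curvature $\kappa$, problem \eqref{limit} is the periodic system
\[
\begin{cases}
(1-\sigma^2)(u''-\kappa w)''-2(1-\sigma)(\kappa w'+\kappa^2u')'=\eta u,\\
(1+\sigma)\kappa(u''-\kappa w)+2(w'+\kappa u')'=0 .
\end{cases}
\]
For $\sigma=0$ this is the system of \cite{FP}.

\subsection{Polygons}\label{poly}
On a side with unit tangent $\tau$ we have $p=u'\tau+w\nu$, and the energy density is $(1-\sigma^2)(u'')^2+2(1-\sigma)(w')^2$. Hence \eqref{limit} reads
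\[
(1-\sigma^2)u''''=\eta u,\qquad w''=0\qquad\text{on each side}.
\]
At each vertex, the four quantities
\[
u,\qquad u'\tau+w\nu,\qquad(1+\sigma)u''\tau+2w'\nu,\qquad u'''
\]
are continuous. The first two conditions define $\cV$, and the last two are the natural conditions. Bending and torsion are thus coupled only through the angles. This identifies the limit asked for in \cite{FP}.

\subsection{The unit ball}
Let $d=n-1$, let $u$ be a spherical harmonic of degree $\ell$, and put $\Lambda_\ell=\ell(\ell+n-2)$. Minimising \eqref{smooth} over the multiples $w$ of $u$ gives the eigenvalue
\[
(1-\sigma)\frac{\Lambda_\ell(\Lambda_\ell-d)}d\left(d-1+\frac{2(1+d\sigma)(\Lambda_\ell-d)}{d(1+d\sigma)+2\Lambda_\ell}\right).
\]
For $n=2$ and $\sigma=0$ this is the value $2\ell^2(\ell^2-1)^2/(1+2\ell^2)$ computed in \cite{FP}. By Theorems \ref{rate} and \ref{sharp}, $\mu_j(h)=\eta_j(1+2h)+O(h^{2-\eps})$ for every $\eps>0$. In particular, every positive eigenvalue leaves its limit with positive slope, in agreement with the local monotonicity observed numerically in \cite{FP}.

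\end{document}
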